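\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{nota}[teo]{Notation}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{span}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Hive}{Hive}
\DeclareMathOperator{\Preal}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\eps}{\varepsilon}
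\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Danilov--Koshevoy conjecture\\ and convex formulas for hives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hives are the discretely concave functions whose boundary values describe the spectra of Hermitian matrices $A$, $B$ and $A+B$. In 2003 Danilov and Koshevoy conjectured that maximizing traces of $A$ and $B$ over nested pairs of subspaces of $\C^d$ always produces a hive. We prove that the conjecture holds if and only if $d\leq 3$, and we determine which of the hive inequalities remain valid in each dimension. We then show that for $d\geq 4$ no formula that is convex in $(A,B)$ produces hives, even if an error $o(d)$ is allowed on matrices of bounded norm.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequalities of Weyl, Ky Fan and Lidskii are the first constraints in Horn's problem, which asks for the possible spectra of three Hermitian $d\times d$ matrices $A$, $B$ and $A+B$. By the work of Klyachko \cite{Kly} and of Knutson and Tao \cite{KT}, three spectra occur exactly when they are the boundary increments of a hive, that is, of a function on a triangular grid that satisfies one linear inequality for each unit rhombus (see also \cite{Buch}). This theorem gives no recipe for reading a hive from the matrices. The lack of a direct correspondence was pointed out in \cite{KT2}.

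Danilov and Koshevoy \cite{DK} proposed a recipe that extends Ky Fan's maximum principle. Up to the labelling of the grid, it is the function
\begin{equation}\label{eq intro}
(i,j)\longmapsto \max\,\{\tr(A\,P_V)+\tr(B\,P_U):\ U\subseteq V\subseteq\C^d,\ \dim U=i,\ \dim V=j\},
\end{equation}
where $P_U$ is the orthogonal projection onto $U$. It has the required boundary values. They conjectured that it is always a hive, and confirmed this in several special cases. Appleby and Whitehead \cite{AW} announced a proof that a construction of this kind yields hives. Lombard \cite{Lom} found an obstruction in their argument and examined numerically how often a hive is obtained. Such computations rely on local maximization, so they bound \eqref{eq intro} only from below, whereas a counterexample also needs upper bounds. To our knowledge, neither a complete proof nor a rigorous counterexample has been given. Related constructions do succeed in multiplicative settings: Speyer \cite{Spe} obtained hives from triples of positive definite matrices through Ronkin functions, and a maximum formula produces hives from triples of lattices in the affine Grassmannian (see \cite{Kam}).

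Here we settle the conjecture. Each value of \eqref{eq intro} is the maximum of a linear function on a unitary orbit, and one step in our study of it parallels the local Lidskii theorems of Massey, Rios and Stojanoff \cite{MRS}. They test an extremal configuration on unitary orbits against the projections in its commutant, and obtain commutation relations from local minimality. We apply a similar test to the slack in a rhombus inequality, regarded as a function of the matrices. If the conjecture held, every case of equality would be a minimizer of the slack, and would therefore satisfy a commutation relation. We exhibit a case of equality in dimension four that violates the relation. It leads to an explicit counterexample with integer entries and to a complete answer: a rhombus inequality holds for all pairs $(A,B)$ if and only if the rhombus has a side on the boundary of the grid (Theorem \ref{teo DK}). In particular, the conjecture is true exactly for $d\leq 3$.

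One might hope to repair \eqref{eq intro} by maximizing over another set, for instance over its semidefinite relaxation. Every such formula is convex in $(A,B)$. Our second main result (Theorem \ref{teo convex}) excludes all of them. For $d\geq 4$, every convex formula misses the hives with the correct boundary by at least a constant multiple of $d$, for some real symmetric matrices of bounded norm. This is the order of magnitude of the hives themselves.

Section \ref{sec prelim} fixes the notation and states the conjecture in a symmetric form. Section \ref{sec local} contains the commutation argument, and Section \ref{sec explicit} contains the explicit counterexample and the classification of rhombi. Convex formulas are treated in Section \ref{sec convex}.

\section{Preliminaries}\label{sec prelim}

We collect here the definitions and the two classical facts on which the proofs rest.

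\medskip\noindent
{\bf Notation and terminology}. We write $\cH(d)$ for the Hermitian $d\times d$ matrices, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm. Projections are always orthogonal. For $X\in\cH(d)$, let $\lambda_1(X)\geq\dots\geq\lambda_d(X)$ be its eigenvalues and let $\sigma_k(X)=\lambda_1(X)+\dots+\lambda_k(X)$, with $\sigma_0(X)=0$. Bold letters denote triples $\bA=(A_1,A_2,A_3)\in\cH(d)^3$, and
$$
\ip{\bA}{\bB}=\sum_{c=1}^3\tr(A_cB_c),\qquad \|\bA\|=\max_c\|A_c\| .
$$
The canonical bases of $\C^d$ and $\Z^3$ are $\{e_i\}$ and $\{\eps_1,\eps_2,\eps_3\}$. The grid is
$$
\Delta_d=\{r\in\Z_{\geq0}^3:\ r_1+r_2+r_3=d\},
$$
and its boundary consists of the points with a zero coordinate. When $a,b,c$ appear together, they stand for $1,2,3$ in some order.

\begin{teo}[See \cite{Bhat}]\label{teo classical}
Let $X\in\cH(d)$.
\begin{enumerate}
\item (Ky Fan) $\sigma_k(X)$ is the maximum of $\tr(XP)$ over the projections $P$ of rank $k$.
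\item (Cauchy) If $X'$ is the compression of $X$ to a hyperplane, then $\lambda_k(X')\geq\lambda_{k+1}(X)$ for $1\leq k\leq d-1$. \qed
\end{enumerate}
\end{teo}

\begin{fed}
For $p\in\Delta_{d-2}$, the \emph{rhombus} $R(p,a)$ has acute vertices $p+2\eps_a$ and $p+\eps_b+\eps_c$, and obtuse vertices $p+\eps_a+\eps_b$ and $p+\eps_a+\eps_c$. A function $h:\Delta_d\to\R$ is a \emph{hive} if, for every rhombus,
\begin{equation}\label{eq rhombus}
h(p+2\eps_a)+h(p+\eps_b+\eps_c)\leq h(p+\eps_a+\eps_b)+h(p+\eps_a+\eps_c).
\end{equation}
Given $\bA\in\cH(d)^3$, we let $\Hive(\bA)$ be the set of hives such that
\begin{equation}\label{eq boundary}
h(r)=\tr A_a+\sigma_{r_b}(A_b-A_a)\qquad\text{whenever } r_c=0 .
\end{equation}
\end{fed}

The right side of \eqref{eq boundary} does not change if $a$ and $b$ are interchanged. The condition says that the increments of $h$ along the sides of the grid are the eigenvalues of $A_1-A_2$, of $A_2-A_3$ and of their sum. By \cite{Kly,KT}, $\Hive(\bA)$ is never empty.

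\begin{rem}\label{rem parallelogram}
\begin{enumerate}
\item The rhombus $R(p,a)$ has a side on the boundary if and only if $p_b\,p_c=0$.
\item Let $h$ be a hive, $x\in\Delta_d$, $u=\eps_b-\eps_a$ and $v=\eps_c-\eps_a$. If $k,l\geq0$ are integers with $k+l\leq x_a$, then
\begin{equation}\label{eq parallelogram}
h(x)+h(x+ku+lv)\leq h(x+ku)+h(x+lv).
\end{equation}
This is the sum of the inequalities \eqref{eq rhombus} with $p+2\eps_a=x+iu+jv$, for $0\leq i<k$ and $0\leq j<l$.
\end{enumerate}
\end{rem}

\begin{fed}
For $r\in\Delta_d$, let $\cO_r$ be the set of triples $\bP$ of projections such that $P_1+P_2+P_3=I$ and $P_c$ has rank $r_c$ for each $c$. It is a single orbit under simultaneous unitary conjugation. For $\bA\in\cH(d)^3$ we set
$$
\varphi_\bA(r)=\max_{\bP\in\cO_r}\ip{\bA}{\bP},
$$
and we denote by $\Max(\bA,r)\subseteq\cO_r$ the set of maximizers.
\end{fed}

By Ky Fan's principle, $\varphi_\bA$ satisfies \eqref{eq boundary}. For $\bA=(A+B,A,0)$ and $r=(i,j-i,d-j)$ we recover \eqref{eq intro}. Adding the same matrix to $A_1$, $A_2$ and $A_3$ changes $\varphi_\bA$ by a constant, so triples are no more general than pairs.

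\begin{conj}[Danilov and Koshevoy \cite{DK}]\label{conj DK}
For every $\bA\in\cH(d)^3$, the function $\varphi_\bA$ is a hive.
\end{conj}

For $Y\in\cH(d)$ and $\bP\in\cO_r$ we have $\ip{\bA}{\bP}=\tr Y+\sum_c\tr((A_c-Y)P_c)$. Hence Ky Fan's principle gives the upper bound
\begin{equation}\label{eq dual}
\varphi_\bA(r)\leq\Lambda_\bA(r,Y):=\tr Y+\sum_{c=1}^3\sigma_{r_c}(A_c-Y).
\end{equation}

\section{Rhombus inequalities for maxima on unitary orbits}

Given a rhombus $R$ with acute vertices $r,r'$ and obtuse vertices $q,q'$, we consider the slack
$$
\delta_R(\bA)=\varphi_\bA(q)+\varphi_\bA(q')-\varphi_\bA(r)-\varphi_\bA(r').
$$
Conjecture \ref{conj DK} asserts that $\delta_R\geq0$ for every $R$. We first study the local minimizers of $\delta_R$, and then turn the outcome into explicit estimates.

\subsection{Local minimizers - commutation}\label{sec local}

We begin with a special case of Danskin's formula \cite{Dan}.

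\begin{lem}\label{lem Danskin}
Let $\bA,\bM\in\cH(d)^3$ and $r\in\Delta_d$. Then, as $s\to0^+$,
$$
\varphi_{\bA+s\bM}(r)=\varphi_\bA(r)+s\max_{\bP\in\Max(\bA,r)}\ip{\bM}{\bP}+o(s).
$$
\end{lem}

\begin{proof}
The lower bound follows by evaluating $\ip{\bA+s\bM}{\,\cdot\,}$ on $\Max(\bA,r)$. For the upper bound take $\bP^s\in\Max(\bA+s\bM,r)$, so that $\varphi_{\bA+s\bM}(r)\leq\varphi_\bA(r)+s\ip{\bM}{\bP^s}$. The orbit $\cO_r$ is compact, and every limit point of $\bP^s$ as $s\to0^+$ belongs to $\Max(\bA,r)$.
\end{proof}

The next result plays the role that the commutation of local minimizers plays in \cite[Section 3.1]{MRS}.

\begin{pro}\label{pro commutation}
Let $\bA$ be a local minimizer of $\delta_R$ on $\cH(d)^3$. Let $Z$ be a projection that commutes with the entries of every triple in $\Max(\bA,q)\cup\Max(\bA,q')$. Then $Z$ commutes with $P_c+P'_c$ for all $\bP\in\Max(\bA,r)$, $\bP'\in\Max(\bA,r')$ and $c=1,2,3$.
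\end{pro}

\begin{proof}
Put $M_c=Z(P_c+P_c')(I-Z)+(I-Z)(P_c+P_c')Z$. Then $\tr(M_cX)=0$ whenever $X$ commutes with $Z$, and $\tr(M_c(P_c+P_c'))=\|M_c\|_2^2$. By Lemma \ref{lem Danskin},
$$
\delta_R(\bA+s\bM)\leq\delta_R(\bA)-s\sum_{c=1}^3\|M_c\|_2^2+o(s).
$$
Local minimality forces $M_c=0$ for each $c$.
\end{proof}

\begin{nota}\label{nota example}
In $\C^4$ we consider the unit vectors
$$
x_i=\frac{e_i-2e_{i+2}}{\sqrt5},\qquad y_i=\frac{2e_i+e_{i+2}}{\sqrt5}\quad(i=1,2),\qquad z_\pm=\frac{e_3\pm e_4}{\sqrt2}.
$$
The vectors $x_1,x_2,y_1,y_2$ form an orthonormal basis. We define
\begin{align*}
\bS&=\big(-5(y_1y_1^*+y_2y_2^*),\ -e_1e_1^*,\ -e_2e_2^*\big),\\
\bP^0&=\big(x_1x_1^*+x_2x_2^*,\ y_2y_2^*,\ y_1y_1^*\big)\in\cO_{(2,1,1)},\\
\bP^1&=\big(0,\ e_2e_2^*+z_+z_+^*,\ e_1e_1^*+z_-z_-^*\big)\in\cO_{(0,2,2)}.
\end{align*}
We let $R_0=R((0,1,1),1)$. Its acute vertices are $(2,1,1)$ and $(0,2,2)$, and its obtuse vertices are $(1,2,1)$ and $(1,1,2)$.
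\end{nota}

\begin{pro}\label{pro not minimizer}
We have $\delta_{R_0}(\bS)=0$, but $\bS$ is not a local minimizer of $\delta_{R_0}$. In particular, Conjecture \ref{conj DK} fails for $d=4$.
\end{pro}

\begin{proof}
Each $S_c$ is negative semidefinite. Hence $\ip{\bS}{\bQ}\leq0$ on every orbit, with equality if and only if
\begin{equation}\label{eq zero}
Q_1y_1=Q_1y_2=0,\qquad Q_2e_1=0,\qquad Q_3e_2=0 .
\end{equation}
These conditions hold for $\bP^0$, for $\bP^1$, and for the element of $\cO_{(1,2,1)}$ with $Q_1=x_2x_2^*$ and $Q_3=e_1e_1^*$. The permutation $e_1\leftrightarrow e_2$, $e_3\leftrightarrow e_4$ fixes $S_1$ and interchanges $S_2$ and $S_3$, so it transfers statements about $(1,2,1)$ to $(1,1,2)$. Thus $\varphi_\bS$ vanishes at the four vertices of $R_0$, and the maximizers there are the solutions of \eqref{eq zero}.

Suppose that $\bQ$ satisfies \eqref{eq zero} and that $Q_1$ has rank one. Then $Q_1=xx^*$ with $x=\xi_1x_1+\xi_2x_2$, and
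$$
0=e_2^*e_1=e_2^*(Q_1+Q_2+Q_3)e_1=e_2^*Q_1e_1=\xi_2\overline{\xi_1}/5 .
$$
Therefore
\begin{equation}\label{eq two choices}
Q_1=x_1x_1^*\qquad\text{or}\qquad Q_1=x_2x_2^* .
\end{equation}

Let $Z$ be the projection onto $\gen\{e_1,e_3\}$ and let $\bQ\in\Max(\bS,(1,2,1))$. By \eqref{eq two choices}, $Q_1$ commutes with $Z$. The vector $Q_3e_1=e_1-Q_1e_1$ is nonzero and lies in the range of $Z$. It spans the range of $Q_3$, so $Q_3$ commutes with $Z$, and then so does $Q_2$. The permutation above interchanges $Z$ and $I-Z$, so the maximizers at $(1,1,2)$ also commute with $Z$.

On the other hand $e_3^*(P^0_2+P^1_2)e_4=1/2$, so $P_2^0+P_2^1$ does not commute with $Z$. Now apply Proposition \ref{pro commutation}.
\end{proof}

With one more dimension, even ordinary concavity along a line of the grid is lost.

\begin{pro}
There exists $\bA\in\cH(5)^3$ such that
$$2\,\varphi_\bA(1,2,2)<\varphi_\bA(2,2,1)+\varphi_\bA(0,2,3).$$
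\end{pro}

\begin{proof}
Let $\bS'=(S_1\oplus(-1),S_2\oplus0,S_3\oplus0)$ and $\bM=(0,\,e_3e_4^*+e_4e_3^*,\,0)$, and put $\bA=\bS'+s\bM$ with $s>0$. Adding $e_5e_5^*$ to $P_2^0$ shows that $\varphi_\bA(2,2,1)\geq0$. Adding it to $P_3^1$ shows that $\varphi_\bA(0,2,3)\geq s$.

We have $\varphi_{\bS'}(1,2,2)=0$, attained with $Q_1=x_2x_2^*$ and $Q_3=e_1e_1^*+e_5e_5^*$. Every maximizer $\bQ$ satisfies \eqref{eq zero} and $Q_1e_5=0$, so it satisfies \eqref{eq two choices} by the same computation. If $Q_1=x_1x_1^*$, then $Q_2$ annihilates $e_1$ and $x_1$, hence also $e_3$. If $Q_1=x_2x_2^*$, then $Q_1e_3=0$, and $Q_3$ annihilates $e_2$ and $x_2$, hence also $e_4$. In both cases $e_4^*Q_2e_3=0$, so $\ip{\bM}{\bQ}=0$. By Lemma \ref{lem Danskin}, $\varphi_\bA(1,2,2)=o(s)$, and it suffices to take $s$ small.
\end{proof}

\subsection{Explicit bounds - arbitrary dimension}\label{sec explicit}

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We move $100\,\bS$ in the direction given by the proof of Proposition \ref{pro commutation}, and obtain the triple $\bT$ with entries
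\begin{equation}\label{eq T}
T_1=-100\begin{pmatrix}4I_2&2I_2\\2I_2&I_2\end{pmatrix},\quad
T_2=\begin{pmatrix}-100&0\\0&0\end{pmatrix}\oplus J,\quad
T_3=\begin{pmatrix}0&0\\0&-100\end{pmatrix}\oplus(-J).
\end{equation}

\begin{lem}\label{lem certificate}
We have $\ip{\bT}{\bP^0}=0$ and $\ip{\bT}{\bP^1}=2$. Moreover, if
$$
Y_0=\frac15\begin{pmatrix}-9&-20\\-20&1\end{pmatrix}\oplus J\qquad\text{and}\qquad\mu=(2/5,\,0,\,2),
$$
then $T_c\leq Y_0+\mu_cI$ for $c=1,2,3$.
\end{lem}

\begin{proof}
We know that $\ip{\bS}{\bP^0}=\ip{\bS}{\bP^1}=0$. The quadratic form of $0\oplus J$ vanishes at $y_1$ and $y_2$, and equals $\pm1$ at $z_\pm$. This gives the first assertion. Next, the matrices
$$
5(Y_0-T_2)=\begin{pmatrix}491&-20\\-20&1\end{pmatrix}\oplus0,\qquad
5(Y_0+2I-T_3)=\begin{pmatrix}1&-20\\-20&511\end{pmatrix}\oplus10(I_2+J)
$$
are positive semidefinite. Finally, write a vector of $\C^4$ as $(w,z-2w)$ with $w,z\in\C^2$. The quadratic form of $5Y_0+2I-5T_1$ at this vector is
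$$
|w_1|^2+11|w_2|^2-4\Preal\big(w^*(2I_2+5J)z\big)+z^*(502I_2+5J)z .
$$
This is at least $\|w\|^2-28\|w\|\|z\|+497\|z\|^2$, which is nonnegative.
\end{proof}

\begin{pro}\label{pro family}
Let $m\geq1$, $n\in\Z^3_{\geq0}$ and $d=4m+n_1+n_2+n_3$. Put
$$
r=m(2,1,1)+n,\quad r'=m(0,2,2)+n,\quad q=m(1,2,1)+n,\quad q'=m(1,1,2)+n .
$$
There exist $\bA\in\cH(d)^3$, $\bP\in\cO_r$, $\bP'\in\cO_{r'}$ and $Y,Y'\in\cH(d)$, all with real entries, such that $\|\bA\|\leq500$, $\|Y\|\leq6$, $\|Y'\|\leq6$ and
\begin{equation}\label{eq family}
\ip{\bA}{\bP}=0,\quad\ip{\bA}{\bP'}=2m,\quad\Lambda_\bA(q,Y)\leq\frac{4m}5,\quad\Lambda_\bA(q',Y')\leq\frac{4m}5 .
\end{equation}
\end{pro}

\begin{proof}
Let $F_1,F_2,F_3$ be diagonal projections of ranks $n_1,n_2,n_3$ whose sum is the identity of $\C^{d-4m}$. Writing $X^{\oplus m}$ for the direct sum of $m$ copies of $X$, set
$$
A_c=T_c^{\oplus m}\oplus2(F_c-I),\qquad P_c=(P^0_c)^{\oplus m}\oplus F_c,\qquad P'_c=(P^1_c)^{\oplus m}\oplus F_c .
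$$
Then $\|\bA\|=500$, and the two equalities follow from Lemma \ref{lem certificate}.

Let $Y=Y_0^{\oplus m}\oplus(-\sum_c\mu_cF_c)$. Its absolute row sums are less than $6$, so $\|Y\|\leq6$. The entries of $\mu$ differ by at most $2$, so Lemma \ref{lem certificate} gives $A_c-Y\leq\mu_cI$ for each $c$. Hence
$$
\Lambda_\bA(q,Y)\leq\tr Y+\sum_c\mu_cq_c=m\,(\tr Y_0+\mu_1+2\mu_2+\mu_3)=m\Big(-\frac85+\frac{12}5\Big)=\frac{4m}5 .
$$

For the last bound let $V=K\oplus K$, where $K=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Conjugation by $V$ fixes $T_1$ and interchanges $T_2$ and $T_3$. Thus $T_c\leq VY_0V^*+\mu'_cI$ with $\mu'=(2/5,2,0)$. We build $Y'$ from $VY_0V^*$ and $\mu'$ in the same way.
\end{proof}

The remaining rhombi are governed by interlacing. The following fact is elementary, and we claim no novelty for it or for the case $d\leq3$ that it implies.

\begin{lem}\label{lem boundary}
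If the rhombus $R$ has a side on the boundary of $\Delta_d$, then $\delta_R(\bA)\geq0$ for every $\bA\in\cH(d)^3$.
\end{lem}

\begin{proof}
After permuting the indices we can assume that $R=R(p,1)$ with $p_3=0$. Let $X=A_1-A_2$. By \eqref{eq boundary},
$$
\varphi_\bA(p+2\eps_1)-\varphi_\bA(p+\eps_1+\eps_2)=\lambda_{p_1+2}(X).
$$
Take $\bP\in\Max(\bA,p+\eps_2+\eps_3)$, and let $X'$ be the compression of $X$ to the hyperplane $\ker P_3$. Put $\kappa=\tr(A_2(I-P_3))+\tr(A_3P_3)$. Every triple $\bQ$ of projections with sum $I$ and $Q_3=P_3$ satisfies $\ip{\bA}{\bQ}=\kappa+\tr(XQ_1)$. Ky Fan's principle on $\ker P_3$ now gives
$$
\varphi_\bA(p+\eps_2+\eps_3)=\kappa+\sigma_{p_1}(X'),\qquad\varphi_\bA(p+\eps_1+\eps_3)\geq\kappa+\sigma_{p_1+1}(X').
$$
Hence $\delta_R(\bA)\geq\lambda_{p_1+1}(X')-\lambda_{p_1+2}(X)\geq0$, by Theorem \ref{teo classical}.
\end{proof}

\begin{teo}\label{teo DK}
Let $R$ be a rhombus in $\Delta_d$. The following conditions are equivalent:
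\begin{enumerate}
\item $\delta_R(\bA)\geq0$ for every $\bA\in\cH(d)^3$;
\item $\delta_R(\bA)\geq0$ for every triple $\bA$ of real symmetric matrices;
\item $R$ has a side on the boundary of $\Delta_d$.
\end{enumerate}
In particular, Conjecture \ref{conj DK} holds if and only if $d\leq3$.
\end{teo}

\begin{proof}
Clearly 1 implies 2, and 3 implies 1 by Lemma \ref{lem boundary}. Suppose that 3 fails. After permuting the indices, $R=R(p,1)$ with $p_2,p_3\geq1$. Apply Proposition \ref{pro family} with $m=1$ and $n=p-(0,1,1)$. Then $r,r'$ are the acute vertices of $R$ and $q,q'$ are the obtuse ones. By \eqref{eq dual} and \eqref{eq family}, $\delta_R(\bA)\leq\frac45+\frac45-0-2<0$, so 2 fails. Finally, $\Delta_{d-2}$ contains a point with two positive coordinates if and only if $d\geq4$.
\end{proof}

\begin{rem}
In the notation of \eqref{eq intro}, the triple \eqref{eq T} corresponds to $A=T_2-T_3$ and $B=T_1-T_2$, that is,
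$$
A=\begin{pmatrix}-100&0&0&0\\0&100&0&0\\0&0&0&2\\0&0&2&0\end{pmatrix},\qquad
B=-\begin{pmatrix}300&0&200&0\\0&400&0&200\\200&0&100&1\\0&200&1&100\end{pmatrix}.
$$
Adding scalar matrices to $A$ and $B$ changes \eqref{eq intro} by an affine function, so there are also positive definite counterexamples. Theorem \ref{teo DK} remains true for real matrices if the maximum is taken over real subspaces. Indeed, the projections in Proposition \ref{pro family} are real, and the proof of Lemma \ref{lem boundary} works over $\R$.
\end{rem}

\section{Application: convex formulas for hives}\label{sec convex}

We now show that the obstruction found above applies to every formula that is convex in the matrices. We assume neither unitary invariance nor any prescribed value on commuting triples.

\subsection{Convex selections}

\begin{fed}
Let $\cB_d$ be the set of triples $\bA$ of real symmetric $d\times d$ matrices with $\|\bA\|\leq1$, and let $\eta\geq0$. A \emph{convex selection with error $\eta$} is a family of convex functions $\psi_r:\cB_d\to\R$, $r\in\Delta_d$, with the following property: for each $\bA\in\cB_d$ there exists $h\in\Hive(\bA)$ such that $|\psi_r(\bA)-h(r)|\leq\eta$ for all $r\in\Delta_d$.
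\end{fed}

A convex formula for Hermitian triples restricts to $\cB_d$, so it suffices to consider real matrices. For $d\leq3$, $\psi_r(\bA)=\varphi_\bA(r)$ is a convex selection with error $0$. We first record two bounds that the boundary of a hive imposes on its interior.

\begin{lem}\label{lem hive bounds}
Let $r\in\Delta_d$.
\begin{enumerate}
\item If $h\in\Hive(\bA)$, then $h(r)\leq\Lambda_\bA(r,A_a)$ for $a=1,2,3$.
\item If $\bP\in\cO_r$, $t\geq0$ and $h\in\Hive(tP_1,0,tP_3)$, then $h(r)\geq t(r_1+r_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
For item 1, use \eqref{eq parallelogram} with $x=d\eps_a$, $k=r_b$ and $l=r_c$. Together with \eqref{eq boundary}, it gives
$$
h(r)\leq\tr A_a+\sigma_{r_b}(A_b-A_a)+\sigma_{r_c}(A_c-A_a)=\Lambda_\bA(r,A_a).
$$
For item 2, use \eqref{eq parallelogram} with $(a,b,c)=(2,1,3)$, $x=(r_1,r_2+r_3,0)$, $k=r_2$ and $l=r_3$. It gives
$$
h(r)\geq h(r_1,r_2+r_3,0)+h(r_1+r_2,0,r_3)-h(r_1+r_2,r_3,0).
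$$
By \eqref{eq boundary}, these three values are $tr_1$, $t(r_1+r_3)$ and $tr_1$, respectively.
\end{proof}

Convexity turns these bounds into the two kinds of estimate that we used for $\varphi_\bA$.

\begin{pro}\label{pro sandwich}
Let $\psi$ be a convex selection with error $\eta$, and let $\bA\in\cB_d$ and $r\in\Delta_d$.
\begin{enumerate}
\item If $Y$ is real symmetric, $\|Y\|\leq1$ and $\|3A_c-2Y\|\leq1$ for each $c$, then
$$\psi_r(\bA)\leq\Lambda_\bA(r,Y)+\eta .$$
\item If $\|\bA\|\leq1/2$ and $\bP\in\cO_r$ has real entries, then
$$\psi_r(\bA)\geq\ip{\bA}{\bP}-8d\,\|\bA\|^2-3\eta .$$
\end{enumerate}
\end{pro}

\begin{proof}
1. Let $\bA^{(c)}\in\cB_d$ have $3A_c-2Y$ in position $c$ and $Y$ in the other two positions. By item 1 of Lemma \ref{lem hive bounds}, applied with some $a\neq c$,
$$
\psi_r(\bA^{(c)})\leq\tr Y+3\,\sigma_{r_c}(A_c-Y)+\eta .
$$
Since $\bA=\frac13\sum_c\bA^{(c)}$, the claim follows by convexity.

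2. Let $\bB=(P_1,0,P_3)$ and $\bC=\frac12\bB-\bA\in\cB_d$, and put $X_c=A_c-A_2$. For every projection $Q$ of rank $r_c$ we have $\tr(P_cQ)=r_c-\frac12\|P_c-Q\|_2^2$. Therefore
\begin{align*}
\tr\big((\tfrac12P_c-X_c)Q\big)&=\tfrac12r_c-\tr(X_cP_c)+\tr\big(X_c(P_c-Q)\big)-\tfrac14\|P_c-Q\|_2^2\\
&\leq\tfrac12r_c-\tr(X_cP_c)+\|X_c\|_2^2 .
\end{align*}
By Ky Fan's principle, the same bound holds for $\sigma_{r_c}(\frac12P_c-X_c)$. Notice that $C_c-C_2=\frac12P_c-X_c$ for $c=1,3$, that $\|X_c\|_2^2\leq4d\|\bA\|^2$, and that
$$\ip{\bA}{\bP}=\tr A_2+\tr(X_1P_1)+\tr(X_3P_3).$$
Hence item 1 of Lemma \ref{lem hive bounds} gives
$$
\psi_r(\bC)\leq\Lambda_\bC(r,C_2)+\eta\leq\tfrac12(r_1+r_3)-\ip{\bA}{\bP}+8d\,\|\bA\|^2+\eta .
$$
Item 2 of the same lemma gives $\psi_r(\frac14\bB)\geq\frac14(r_1+r_3)-\eta$. Since $\frac14\bB$ is the midpoint of $\bA$ and $\bC$, we have $\psi_r(\bA)\geq2\psi_r(\frac14\bB)-\psi_r(\bC)$, and the claim follows.
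\end{proof}

\subsection{A lower bound for the error}

\begin{teo}\label{teo convex}
Let $d\geq4$. If there exists a convex selection with error $\eta$, then $\eta\geq10^{-11}d$. In particular, there is no map $\bA\mapsto h_\bA\in\Hive(\bA)$ such that every entry $h_\bA(r)$ is a convex function of $\bA$.
\end{teo}

\begin{proof}
Let $m=\lfloor d/4\rfloor$, so that $m\geq d/8$, and let $n=(d-4m,0,0)$. Take $r,r',q,q'$ and $\bA,\bP,\bP',Y,Y'$ from Proposition \ref{pro family}, and put $s=5\cdot10^{-9}$. The triple $s\bA$ and the matrices $sY$, $sY'$ satisfy the norm conditions of Proposition \ref{pro sandwich}.

Let $\psi$ be the selection, and choose $h\in\Hive(s\bA)$ within $\eta$ of $\psi(s\bA)$ at every point of the grid. By Proposition \ref{pro sandwich} and \eqref{eq family},
\begin{align*}
h(q)+h(q')&\leq\tfrac85\,ms+4\eta,\\
h(r)+h(r')&\geq2ms-16\,d\,(500\,s)^2-8\eta .
\end{align*}
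Inequality \eqref{eq parallelogram} with $a=1$, $x=r$ and $k=l=m$ states that $h(r)+h(r')\leq h(q)+h(q')$. Consequently,
$$
12\,\eta\geq\tfrac25\,ms-4\cdot10^6s^2d\geq\big(\tfrac1{20}-\tfrac1{50}\big)\,s\,d=15\cdot10^{-11}d. \qedhere
$$
\end{proof}

\begin{rem}
\begin{enumerate}
\item We have not tried to optimize the constant, but the order $d$ is best possible. For $\bA\in\cB_d$ the boundary values \eqref{eq boundary} lie in $[-d,d]$. The two parallelograms in the proof of Lemma \ref{lem hive bounds} then give $|h|\leq3d$ for all $h\in\Hive(\bA)$. Thus $\psi=0$ is a convex selection with error $3d$.
\item The theorem applies to every formula $\psi_r(\bA)=\max\{\ip{\bA}{\mathbf E}:\mathbf E\in\mathcal K_r\}$, where the $\mathcal K_r\subset\cH(d)^3$ are nonempty compact sets. With $\mathcal K_r=\cO_r$, it shows that Conjecture \ref{conj DK} also fails asymptotically, after division by $d$. It covers the semidefinite relaxation as well, in which $\mathcal K_r$ consists of the positive semidefinite triples with sum $I$ and traces $r_1,r_2,r_3$.
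\item The problem raised in \cite{KT2}, of finding a natural correspondence between matrices and hives, is not solved here. Theorem \ref{teo convex} shows that for $d\geq4$ the interior entries of such a correspondence cannot all be convex, although the boundary entries always are.
\end{enumerate}
\end{rem}

\end{document}
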